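\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Dynamical Weyl groups and the determinant bundle]
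{Dynamical Weyl groups and the Chern class of the determinant bundle on affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Finkelberg realized the dynamical Weyl group of a reductive group $\check G$ in the equivariant cohomology of transversal slices on the affine Grassmannian of the dual group $G$. We give a short proof of their theorem. It treats all elements of the Weyl group at once, with no reduction to rank 1 and no explicit formula for either side. Both sides solve the same Gauss decomposition problem, whose data are the eigenvectors of one Chern class, and this problem has at most one solution.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

\subsection{Notations and overview}
Our notation is close to that of \cite{BrF}. Fix a connected reductive group $G$ over $\BC$, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. Write $\check G$ for the dual group. The coweight lattice $\Lambda\subset\ft$ of $T$ is the weight lattice of $\check G$, and $\Lambda^+$ is its dominant cone. The letter $\beta$ always denotes a root of $G$, viewed as a linear form on $\ft$. The simple roots of $G$ are $\check\alpha_i$, those of $\check G$ are $\alpha_i\in\Lambda$, and $\rho\in\ft$ is the half-sum of the positive roots of $\check G$.

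Put $\CO=\BC[[t]]$, $\CK=\BC((t))$ and $\Gr=G(\CK)/G(\CO)$. A coweight $\mu$ defines a point $t^\mu\in\Gr$, also written $\mu$, with $G(\CO)$-orbit $\Gr^\mu$. Throughout, $V\in\Rep(\check G)$, and $\CF=S(V)$ is the $G(\CO)\rtimes\BC^*$-equivariant perverse sheaf attached to $V$ by the geometric Satake equivalence.

For $\mu\in\Lambda^+$ and $w\in W$, Braverman and Finkelberg \cite{BrF} use hyperbolic stalks of $\CF$ to construct a rational function with values in $\Hom(V_\mu,V_{w\mu})$. Their main theorem identifies it with the dynamical Weyl group operator of Etingof and Varchenko \cite{EV}. They prove it by a calculation in rank 1 and ask for a more conceptual argument. The purpose of this paper is to give one, starting from the description of the dynamical Weyl group by intertwiners of Verma modules.

\subsection{More notation}\label{SS:not}
For $x,y\in\ft$ and $w\in W$ we set
$$
(x,y)=\sum_\beta\beta(x)\beta(y),\qquad Q(x)=\tfrac12(x,x),\qquad q_i=Q(\alpha_i),
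$$
$$
|x|=\sum_{\beta>0}\beta(x),\qquad I(w)=\{\beta>0:\ w\beta<0\}.
$$
By $W$-invariance, $(\alpha_i,y)=q_i\check\alpha_i(y)$. We grade $V$ by $V^k=\bigoplus_{|\kappa|=k}V_\kappa$; the symbols $V^{>k}$, $V^{\ge k}$, $V^{<k}$ have the obvious meaning.

Let $\BT=T\times\BC^*$, the second factor acting by loop rotation. Let $R=H^\bullet_\BT(pt)=\BC[\ft\times\BA^1]$, with fraction field $K$. The coordinates are $(x,\hbar)$, normalized so that the line $\fg_\beta t^n$ has Euler class $\beta(x)+n\hbar$. We regard elements of $V\otimes K$ as $V$-valued rational functions and omit $\hbar$ from their arguments.

Let $N_-$ be the unipotent radical of the Borel subgroup opposite to $B$, and let $\tilde w\in G$ be a lift of $w$. We put
$$
\fT^w_\mu=\tilde w^{-1}N_-(\CK)\tilde w\cdot\mu,\qquad
\fT_\mu=\fT^e_\mu,\qquad
\CW_\mu=G[t^{-1}]_1\cdot\mu,
$$
where $e\in W$ is the identity and $G[t^{-1}]_1$ is the kernel of $G[t^{-1}]\to G$. The statement of the theorem rests on three standard facts. The proof needs no other geometric input, beyond formal properties of equivariant cohomology.

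\smallskip
(F1) \emph{Weight spaces} \cite[Section 3]{MV}. The orbit $\fT^w_\mu$ consists of the points which tend to $\mu$ under the cocharacter $w^{-1}(2\rho)(z)$ as $z\to\infty$. The closure of $\fT_\mu$ is $\bigcup_{\kappa\ge\mu}\fT_\kappa$. The ordinary cohomology of $\CF$ with supports in $\fT_\mu$ is $V_\mu$, placed in degree $|\mu|$. Extending these classes to the closures and pushing forward identifies $V$ with $H^\bullet(\Gr,\CF)$.

\smallskip
(F2) \emph{Chevalley generators} (\cite{Gi}; see \cite[Section 5]{YZ}, \cite[Section 4]{BKK}). Let $\CL$ be the determinant bundle of the adjoint representation. Its fiber at $g$ is
$$
\det\bigl(\fg(\CO)/t^N\fg(\CO)\bigr)\otimes
\det\bigl(\Ad_g\fg(\CO)/t^N\fg(\CO)\bigr)^{-1},\qquad N\gg0.
$$
The ordinary Chern class $c_1(\CL)$ acts on $H^\bullet(\Gr,\CF)=V$ as an element $\be=\sum_iq_ie_i\in\check\fg$, where $e_i$ is a nonzero root vector of weight $\alpha_i$. This defines the Chevalley generators $e_i,f_i$ of $\check\fg$, on which the dynamical Weyl group depends. It is the usual normalization (cf.\ \cite{Va}), and it is the one used in the rank 1 calculation of \cite{BrF}.

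\smallskip
(F3) \emph{Transversality} \cite[Propositions 1.3.1, 1.3.2]{KT}. Let $\mu\in\Lambda^+$, and let $J\subset G(\CO)$ be the unipotent group with Lie algebra $\bigoplus_{\beta>0}\bigoplus_{0\le n<\beta(\mu)}\fg_\beta t^n$. The action map $J\times\CW_\mu\to\Gr$ is a $\BT$-equivariant open embedding.

\subsection{Hyperbolic stalks}
For a $\BT$-stable locally closed subset $i:Z\hookrightarrow\Gr$ we write $H_Z=H^\bullet_\BT(Z,i^!\CF)$. A closed inclusion $Z'\subset Z$ gives a push-forward $H_{Z'}\to H_Z$.

Let $\mu\in\Lambda^+$ and $S_\mu(V)=(\CW_\mu\hookrightarrow\Gr)^!\CF[\dim\Gr^\mu]$. We drop this shift, which does not depend on $w$. The costalk of $S_\mu(V)$ at $\mu$ is then $H_\mu$. The hyperbolic stalk $\sR^w_\mu$ is the equivariant stalk at $\mu$ of the $!$-restriction of $S_\mu(V)$ to $\fT^w_\mu\cap\CW_\mu$. Since this space contracts to $\mu$, we have $\sR^w_\mu=H_{\fT^w_\mu\cap\CW_\mu}$, and the natural map $C^w_\mu:H_\mu\to\sR^w_\mu$ is the push-forward. By the localization theorem it is invertible over $K$. Following \cite{BrF}, define
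$$
\sA^{S_\mu(V)}_{e,w}=C^w_\mu\circ(C^e_\mu)^{-1}.
$$
The next lemma recalls, and reproves, the identification of $\sR^w_\mu$ with $V_{w\mu}\otimes R$ made in \cite{BrF}. It also records an Euler class.

\begin{Lem}\label{L:id}
\textup{(a)} For $\mu\in\Lambda$ we have canonically $H_{\fT^w_\mu}=V_{w\mu}\otimes R$, with $V_{w\mu}$ in degree $|w\mu|$. Translation by $\tilde w$ gives the map $H_{\fT^w_\mu}\to H_{\fT_{w\mu}}$, $h(x)\mapsto h(w^{-1}x)$.

\textup{(b)} For $\mu\in\Lambda^+$ the space $\fT^w_\mu$ is the product of an affine space and $\fT^w_\mu\cap\CW_\mu$. The fundamental class of the first factor identifies $\sR^w_\mu$ with $H_{\fT^w_\mu}=V_{w\mu}\otimes R$. Under this identification the push-forward $\sR^w_\mu\to H_{\fT^w_\mu}$ is multiplication by
$$
\epsilon_{w,\mu}=\prod_{\beta\in I(w)}\ \prod_{0\le n<\beta(\mu)}(\beta(x)+n\hbar).
$$
\end{Lem}

Thus $\sA^{S_\mu(V)}_{e,w}$ is a rational function on $\ft\times\BA^1$ with values in $\Hom(V_\mu,V_{w\mu})$. It is homogeneous of degree 0, because all the $\sR^w_\mu$ are generated in the same degree $|w\mu|+2\deg\epsilon_{w,\mu}=|\mu|$, where $\deg$ is the degree as a polynomial.

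\subsection{Dynamical Weyl group}\label{SS:dyn}
We use the description in \cite[Lemmas 1, 2 and Proposition 15]{EV}. Let $M_\lambda$ be the Verma module of $\check\fg$ with highest vector $m_\lambda$. Choose a reduced word $w=s_{i_1}\cdots s_{i_l}$. The roots $\beta_j=s_{i_l}\cdots s_{i_{j+1}}\check\alpha_{i_j}$ enumerate $I(w)$. For $\lambda\in\Lambda^+$ put $n_j=\beta_j(\lambda+\rho)$. Then
$$
m^w_\lambda=\frac{f_{i_1}^{n_1}}{n_1!}\cdots\frac{f_{i_l}^{n_l}}{n_l!}\,m_\lambda
$$
is a singular vector of weight $w(\lambda+\rho)-\rho$.

Call $\lambda\in\Lambda^+$ \emph{large} if all $\check\alpha_i(\lambda)$ are sufficiently big compared to $V$. For large $\lambda$ and $v\in V_\mu$ there is a unique homomorphism $\Phi:M_\lambda\to M_{\lambda-\mu}\otimes V$ with $\Phi(m_\lambda)\in m_{\lambda-\mu}\otimes v+M_{\lambda-\mu}\otimes V^{>|\mu|}$. The dynamical Weyl group operator $A_{w,V}(\lambda):V_\mu\to V_{w\mu}$ is the rational function of $\lambda\in\ft$ characterized by
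\begin{equation}\label{E:dyn}
\Phi(m^w_\lambda)\in m^w_{\lambda-\mu}\otimes A_{w,V}(\lambda)v+M_{\lambda-\mu}\otimes V^{>|w\mu|}.
\end{equation}
The version for the graded enveloping algebra, used in \cite{BrF}, is its homogenization $(x,\hbar)\mapsto A_{w,V}(x/\hbar)$. It is denoted by the same symbol.

\begin{Thm}[Braverman--Finkelberg]\label{T:main}
For all $V\in\Rep(\check G)$, $\mu\in\Lambda^+$ and $w\in W$, the $\Hom(V_\mu,V_{w\mu})$-valued rational functions $\sA^{S_\mu(V)}_{e,w}(x)$ and $A_{w,V}(-x-\hbar\rho)$ on $\ft\times\BA^1$ coincide.
\end{Thm}

\subsection{Organization of the paper}
The theorem is proved in Section~\ref{S:proofs}. We introduce an upper triangular matrix $\Psi(x)$ of eigenvectors of the equivariant Chern class of $\CL$. Each side of the theorem, multiplied by $\epsilon_{w,\mu}$, is a block of an operator $\Theta$ which permutes the weight spaces and makes $\Psi(wx)\,\Theta\,\Psi(x)^{-1}$ lower unitriangular. On the geometric side this holds because $G$ is connected. On the algebraic side it holds because $m^w_\lambda$ is obtained from $m_\lambda$ by lowering operators. There is at most one such $\Theta$.

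The proof in \cite{BrF} reduces to simple reflections by cocycle relations, and then to $PGL(2)$ by the compatibility of the Satake equivalence with Levi subgroups. It then compares the geometry of rank 1 Schubert varieties with the closed formula of \cite{EV}. Ginzburg and Riche \cite{GR} deduce the theorem from a finer result, which describes the costalks $H_\mu$ by intertwiners and is also proved by restriction to rank 1. None of these steps occurs below.

Section~\ref{S:weyl} records a by-product, a formula for the action of $W$ on $H^\bullet_\BT(\Gr,\CF)$. We do not address the affine conjecture of \cite{BrF}.

\subsection{Acknowledgments}
Several ingredients come from earlier work. The splitting of equivariant cohomology in Step 1 below, and the formula for the Chern class in Step 2, are due to Yun and Zhu \cite{YZ} for $\hbar=0$. We repeat the short arguments in order to include loop rotation. Also for $\hbar=0$, the matrix $\Psi$ and its relation to $W$ through a Gauss decomposition appear in the work of Baumann, Kamnitzer and Knutson \cite{BKK}.

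The use of a Whittaker functional was suggested by the description of equivariant cohomology in \cite{BeF}, which we do not otherwise need. Identity \eqref{E:toda} is the familiar Casimir recursion for Kostant's Whittaker vectors \cite{Ko}. Whittaker and Verma modules are also compared in \cite{Ka} and \cite{MWY}; in the latter a ratio of Gamma functions similar to \eqref{E:ratio} occurs. The contribution of this paper is to match the two sides by the uniqueness argument of Section~\ref{SS:end}.

\section{Proofs}\label{S:proofs}

\subsection{Proof of Lemma \ref{L:id}}
(a) Translation by $\tilde w$ maps $\fT^w_\mu$ onto $\fT_{w\mu}$. By (F1) it identifies the ordinary cohomology with supports in $\fT^w_\mu$ with $V_{w\mu}$, which sits in a single degree. Hence the equivariant cohomology is freely generated over $R$ by its lowest degree part, and this part is $V_{w\mu}$. The map induced by $\tilde w$ is the identity on these generators and acts on $R$ by $p(x)\mapsto p(w^{-1}x)$.

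(b) By (F1), $\fT^w_\mu$ is the repellent of $\mu$. So it lies in the $T$-stable open set $J\times\CW_\mu$ of (F3), and it is the product of the repellents of the two factors:
$$
\fT^w_\mu=J^w\times(\fT^w_\mu\cap\CW_\mu),\qquad
J^w=\exp\Bigl(\bigoplus_{\beta\in I(w)}\ \bigoplus_{0\le n<\beta(\mu)}\fg_\beta t^n\Bigr).
$$
As $\CF$ is $J\rtimes\BT$-equivariant, its $!$-restriction to this product is the $!$-pullback of its $!$-restriction to $\{1\}\times(\fT^w_\mu\cap\CW_\mu)$. Therefore $a\mapsto[J^w]\times a$ is an isomorphism (the Thom isomorphism). The push-forward is $a\mapsto[1]\times a$, and the class of the point $1\in J^w$ is $[1]=\epsilon_{w,\mu}[J^w]$. \qed

\subsection{The matrix of eigenvectors}\label{SS:psi}
From now on $w$ is fixed. Both sides of the theorem are additive in $V$, so we assume that $V$ is irreducible. Call an operator $g$ on $V$ \emph{lower unitriangular} if $(g-1)V^k\subset V^{<k}$ for all $k$. Such operators form a group.

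Define an operator $E=E(x)$ on $V\otimes R$ by
$$
Ev=\be v+\chi_\kappa v\quad(v\in V_\kappa),\qquad
\chi_\kappa(x)=(x,\kappa)+\hbar Q(\kappa).
$$
If $|\kappa|\ne|\mu|$, then some root is nonzero on $\kappa-\mu$, so $\chi_\kappa-\chi_\mu$ is a nonconstant function of $x$. Since $\be V^k\subset V^{k+2}$, the operator $E-\chi_\mu$ is invertible on $V^{>|\mu|}\otimes K$. Hence for $v\in V_\mu\otimes K$ there is a unique vector $\Psi v$ with
\begin{equation}\label{E:psi}
\Psi v\in v+V^{>|\mu|}\otimes K,\qquad E\,\Psi v=\chi_\mu\Psi v.
\end{equation}
This defines an invertible operator $\Psi=\Psi(x)$ which preserves every $V^{\ge k}\otimes K$. Call a point $(x,\hbar)$ \emph{regular} if $\chi_\kappa\ne\chi_\mu$ there for all weights $\kappa,\mu$ of $V$ with $|\kappa|\neq|\mu|$. At a regular point $\Psi$ is defined, and is still characterized by \eqref{E:psi}.

\subsection{The geometric side}
For any $\mu\in\Lambda$ let $D^w_\mu:H_\mu\to H_{\fT^w_\mu}=V_{w\mu}\otimes R$ be the push-forward. It is invertible over $K$ by the localization theorem. Let $\Theta=\Theta(x)$ be the invertible operator on $V\otimes K$ equal to $D^w_\mu\circ(D^e_\mu)^{-1}$ on $V_\mu\otimes K$. For dominant $\mu$, Lemma~\ref{L:id}(b) gives $D^w_\mu=\epsilon_{w,\mu}C^w_\mu$ and $D^e_\mu=C^e_\mu$. Thus
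\begin{equation}\label{E:theta}
\Theta|_{V_\mu}=\epsilon_{w,\mu}\,\sA^{S_\mu(V)}_{e,w}\qquad(\mu\in\Lambda^+).
\end{equation}

\begin{Prop}\label{P:geom}
There is a lower unitriangular operator $\tau(x)$, polynomial in $(x,\hbar)$, such that $\tau(x)\Psi(x)=\Psi(wx)\Theta(x)$.
\end{Prop}

\begin{proof}
\emph{Step 1: $H_{\Gr}=V\otimes R$.} The set $Y_k=\bigcup_{|\kappa|\ge k}\fT_\kappa$ is closed, and $Y_k\setminus Y_{k+1}$ is the topological disjoint union of the $\fT_\kappa$ with $|\kappa|=k$. So $H_{Y_k\setminus Y_{k+1}}=V^k\otimes R$. As $V$ is irreducible, the $k$ with $V^k\ne0$ all have the same parity, and the long exact sequences break into
$$
0\to H_{Y_{k+1}}\to H_{Y_k}\to V^k\otimes R\to0 .
$$
The left term lives in degrees $>k$, so $V^k$ lifts uniquely to the degree $k$ part of $H_{Y_k}$. We obtain a graded isomorphism $H_{\Gr}=V\otimes R$ with $H_{Y_k}=V^{\ge k}\otimes R$. By (F1), forgetting equivariance is evaluation at $(x,\hbar)=0$.

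\emph{Step 2: the equivariant Chern class $c$ of $\CL$ acts as $E$.} We have $\Ad_{t^\kappa}(\fg_\beta\otimes\CO)=\fg_\beta\otimes t^{\beta(\kappa)}\CO$. So the restriction of $c$ to the point $\kappa$ is
$$
\sum_\beta\Bigl(\beta(\kappa)\beta(x)+\hbar\,\frac{\beta(\kappa)(\beta(\kappa)-1)}2\Bigr)=\chi_\kappa .
$$
Let $v\in V_\kappa$ and $k=|\kappa|$. Then $cv$ lies in the degree $k+2$ part of $H_{Y_k}$, which is $(V^k\otimes H^2_\BT(pt))\oplus V^{k+2}$. The first component is computed on $\fT_\kappa$, which contracts to $\kappa$; so it is $\chi_\kappa v$. The second is computed by forgetting equivariance; by (F2) it is $\be v$.

\emph{Step 3: classes supported at fixed points.} Let $a\in H_\kappa\otimes K$, and let $\pi(a)\in V\otimes K$ be its push-forward to $\Gr$. The push-forward factors through $Y_{|\kappa|}$, so $\pi(a)\in D^e_\kappa(a)+V^{>|\kappa|}\otimes K$. Also $ca=\chi_\kappa a$. By Step 2 and \eqref{E:psi},
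\begin{equation}\label{E:pi}
\pi(a)=\Psi\,D^e_\kappa(a).
\end{equation}

\emph{Step 4: the action of $\tilde w$.} Translation by $\tilde w$ acts on $H_{\Gr}$, preserving degrees and twisting $R$ by $w$. So it has the form
\begin{equation}\label{E:tau}
(\tilde wh)(wx)=\tau(x)h(x)
\end{equation}
with $\tau$ polynomial. For $v\in V^k$ the element $\tau v$ has degree $k$, so it lies in $V^k\oplus(V^{<k}\otimes R)$. Its $V^k$-component is its value at $0$. This value is $v$, because the connected group $G$ acts trivially on ordinary cohomology. Hence $\tau$ is lower unitriangular.

Now let $v\in V_\mu$ and $a=(D^e_\mu)^{-1}v$. By \eqref{E:pi}, $\pi(a)=\Psi v$. The class $\tilde wa$ is supported at $w\mu$, and Lemma~\ref{L:id}(a) gives
$$
(D^e_{w\mu}\tilde wa)(wx)=(D^w_\mu a)(x)=\Theta(x)v .
$$
Evaluate $\tilde w\pi(a)=\pi(\tilde wa)$ at $wx$. The left side is $\tau(x)\Psi(x)v$ by \eqref{E:tau}, and the right side is $\Psi(wx)\Theta(x)v$ by \eqref{E:pi}.
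\end{proof}

\subsection{The algebraic side}
Set $\hbar=1$, so that $\chi_\kappa(x)=Q(x+\kappa)-Q(x)$. Let $\lambda$ be large, put $x=-\lambda-\rho$, and assume that $x$ and $wx$ are regular. In the notation of Section~\ref{SS:dyn}, let
$$
d(\lambda)=\prod_{j=1}^l\frac{(-1)^{n_j}}{n_j!},\qquad
\tau'=(1-f_{i_1})^{n_1}\cdots(1-f_{i_l})^{n_l},
$$
and let $\Theta'$ be the operator on $V$ equal to $\frac{d(\lambda-\mu)}{d(\lambda)}A_{w,V}(\lambda)$ on $V_\mu$. Clearly $\tau'$ is lower unitriangular. Since $n_j=-\beta_j(x)$, for dominant $\mu$ we have
\begin{equation}\label{E:ratio}
\frac{d(\lambda-\mu)}{d(\lambda)}
=\prod_{j=1}^l\frac{(-1)^{\beta_j(\mu)}\,n_j!}{(n_j-\beta_j(\mu))!}
=\prod_{j=1}^l\ \prod_{0\le n<\beta_j(\mu)}(n-n_j)
=\epsilon_{w,\mu}(x).
\end{equation}

\begin{Prop}\label{P:alg}
We have $\tau'\,\Psi(x)=\Psi(wx)\,\Theta'$.
\end{Prop}

\begin{proof}
Let $v\in V_\mu$, $\nu=\lambda-\mu$, and let $\Phi:M_\lambda\to M_\nu\otimes V$ be as in Section~\ref{SS:dyn}. The module $M_\nu$ is free of rank one over the enveloping algebra of the Lie algebra generated by the $f_i$. So there is a unique linear form $\eta$ on $M_\nu$ with $\eta(m_\nu)=1$ and $\eta(f_im)=-\eta(m)$ for all $i$ and $m$. Note that $\eta(m^w_\nu)=d(\nu)$. For $m$ of weight $\gamma$ we claim that
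\begin{equation}\label{E:toda}
\eta(\be m)=\bigl(Q(\gamma+\rho)-Q(\nu+\rho)\bigr)\eta(m).
\end{equation}
This holds for $m_\nu$. It passes from $m$ to $f_im$, because
$$
\be f_im=f_i\be m+q_i\check\alpha_i(\gamma)m,\qquad
Q(\gamma-\alpha_i+\rho)=Q(\gamma+\rho)-q_i\check\alpha_i(\gamma).
$$

For $u\in M_\nu\otimes V$ write $\bar u=(\eta\otimes1)u\in V$, with weight components $\bar u_\kappa$. Suppose that $u$ is singular of weight $-y-\rho$. Its component in $M_\nu\otimes V_\kappa$ has first factor of weight $-y-\kappa-\rho$. Applying $\eta\otimes1$ to $\be u=0$ and using \eqref{E:toda}, we get
$$
\be\bar u+\sum_\kappa\bigl(Q(y+\kappa)-Q(\nu+\rho)\bigr)\bar u_\kappa=0 .
$$
Since $\nu+\rho=-x-\mu$, this says that $E(y)\bar u=\bigl(Q(x+\mu)-Q(y)\bigr)\bar u$.

Take $u=\Phi(m_\lambda)$, for which $y=x$, and then $u=\Phi(m^w_\lambda)$, for which $y=wx$. The eigenvalues are $\chi_\mu(x)$ and $\chi_{w\mu}(wx)$ respectively. The leading terms are given by the definition of $\Phi$ and by \eqref{E:dyn}. So \eqref{E:psi} yields
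$$
\overline{\Phi(m_\lambda)}=\Psi(x)v,\qquad
\overline{\Phi(m^w_\lambda)}=d(\nu)\,\Psi(wx)A_{w,V}(\lambda)v .
$$
On the other hand, $\overline{f_iu}=-(1-f_i)\bar u$ for every $u$, and $\Phi$ commutes with the $f_i$. Hence $\overline{\Phi(m^w_\lambda)}=d(\lambda)\,\tau'\,\overline{\Phi(m_\lambda)}$. Dividing by $d(\lambda)$ gives the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:end}
Both sides are homogeneous of degree 0, so we may set $\hbar=1$. It suffices to treat the points $x=-\lambda-\rho$ for which $\lambda$ is large, $x$ and $wx$ are regular, and $\Theta(x)$ is defined and invertible, since these points are Zariski dense in $\ft$. At such a point Propositions~\ref{P:geom} and~\ref{P:alg} give
$$
\tau(x)^{-1}\tau'=\Psi(x)\,\bigl(\Theta(x)^{-1}\Theta'\bigr)\,\Psi(x)^{-1}.
$$
The operator $\Theta(x)^{-1}\Theta'$ preserves each weight space, so the right side preserves each $V^{\ge k}$. The left side is lower unitriangular. Hence both sides equal $1$, that is,
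\begin{equation}\label{E:equal}
\tau(x)=\tau',\qquad\Theta(x)=\Theta'.
\end{equation}
For $\mu\in\Lambda^+$, formulas \eqref{E:theta} and \eqref{E:ratio} turn the second equality into
$$
\epsilon_{w,\mu}(x)\,\sA^{S_\mu(V)}_{e,w}(x)=\epsilon_{w,\mu}(x)\,A_{w,V}(-x-\rho).
$$
The factor $\epsilon_{w,\mu}(x)$ is nonzero by \eqref{E:ratio}, and the theorem follows. \qed

\section{The Weyl group action}\label{S:weyl}

The first equality in \eqref{E:equal} computes the action of $W$ on equivariant cohomology. Write $x_i=\check\alpha_i(x)$.

\begin{Cor}\label{C:weyl}
The simple reflection $s_i$ acts on $H^\bullet_\BT(\Gr,\CF)=V\otimes R$ by
$$
(s_ih)(s_ix)=\sum_{k\ge0}\frac{x_i(x_i+\hbar)\cdots(x_i+(k-1)\hbar)}{k!}\,f_i^k\,h(x).
$$
\end{Cor}

\begin{proof}
For $w=s_i$ we have $\tau'=(1-f_i)^{-x_i}$. By \eqref{E:tau}, \eqref{E:equal} and the binomial theorem, the formula holds on a dense subset of the hyperplane $\hbar=1$. Both sides preserve degrees, so it holds everywhere.
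\end{proof}

\subsection{An example}
To illustrate the signs, let $G=PGL(2)$ and $w=s_1$. Let $V$ be the three-dimensional irreducible representation, with basis $v_2$, $v_0=f_1v_2$, $v_{-2}=\frac12f_1^2v_2$. Then $\Psi v_0=v_0-\frac2{x_1+\hbar}v_2$, and Corollary~\ref{C:weyl} gives
$$
\tau(x)\Psi(x)v_0=\frac{\hbar-x_1}{\hbar+x_1}\,v_0-\frac2{x_1+\hbar}\,v_2
=\frac{\hbar-x_1}{\hbar+x_1}\,\Psi(-x)v_0 .
$$
So $\sA^{S_0(V)}_{e,s_1}$ is multiplication by $(\hbar-x_1)/(\hbar+x_1)$. This agrees with the rank 1 formula of \cite{BrF}.

\end{document}
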